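# DeBacker's parametrization of nilpotent orbits in very good residual characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a non-archimedean local field with valuation $\nu$ and residue field $\mathfrak f$ of characteristic $p$. Let $G$ be a connected reductive $k$-group, $\mathfrak g=\operatorname{Lie}(G)(k)$, and $\mathcal B$ its enlarged building. Nilpotent orbits in $\mathfrak g$ are $G(k)$-orbits. Write $\mathfrak g_{x,s}$ for the Moy–Prasad lattices, $V_{x,s}=\mathfrak g_{x,s}/\mathfrak g_{x,s+}$, and $\mathsf G_x$ for the reductive quotient of the parahoric subgroup $G_{x,0}$.

Fix $r\in\mathbb R$. An *$r$-facet* $F$ is a class of points $x\in\mathcal B$ having the same lattices $\mathfrak g_{x,r}$ and $\mathfrak g_{x,r+}$. A *pair* $(F,e)$ consists of an $r$-facet and a coset $e\in V_{x,r}$, where $x\in F$. It is *degenerate* if $e$ contains a nilpotent element. Following DeBacker, write $(F_1,e_1)\sim(F_2,e_2)$ if, after conjugating one pair by $G(k)$,

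- some apartment meets $F_1$ and $F_2$ in nonempty sets with the same affine span, and
- $e_1\cap e_2\ne\emptyset$.

### Previous results

Let $h$ be the Coxeter number.

- DeBacker [D1], extending work of Barbasch and Moy, parametrized nilpotent orbits by classes of "distinguished" pairs. His proof uses $\mathfrak{sl}_2$-triples over $\mathfrak f$ and needs $p$ large relative to $h$. For split simple groups, $p>3(h-1)$ suffices.
- Nevins [N, Theorems 4.2 and 5.6] made the parametrization explicit for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ when $p>3(h-1)$. In [N, §6] she showed that the definition of "distinguished" breaks down for small $p$. She left open both an intrinsic replacement and the bijectivity of the correspondence.
- Bernstein, Ma, Nevins and Yap [BMNY] treated orthogonal groups and computed the dimension of distinguished facets for classical groups, again for large $p$.
- McNinch [M2] proved a variant for $r=0$ and $p>2h-2$, for groups that split over an unramified extension. Regular nilpotent elements are studied under mild hypotheses in [AFV].

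DeBacker's hypotheses also underlie his theorem on the range of the local character expansion [D2], and they are still assumed in recent work such as [T2].

### New results

We replace these bounds by the following hypothesis, in which $(X^*,\Phi,X_*,\Phi^\vee)$ is the absolute root datum.

> **(∗)** $G$ splits over a tamely ramified extension, $p$ is good for $G$, and neither $X^*/\mathbb Z\Phi$ nor $X_*/\mathbb Z\Phi^\vee$ has $p$-torsion.

Such primes are called *pretty good* [H]. They include all very good primes. The condition allows every $p$ for $\mathrm{GL}_n$, every $p\nmid n$ for $\mathrm{SL}_n$, and every odd $p$ for symplectic, orthogonal and unitary groups. It allows $p\ge7$ for $E_8$ and $p\ge 5$ for the other exceptional types.

**Theorem A.** *Assume (∗) and let $r\in\mathbb R$.*

1. *For each degenerate pair $(F,e)$ there is a unique nilpotent orbit $\mathcal O(F,e)$ of minimal dimension meeting $e$. It lies in the closure of every nilpotent orbit meeting $e$. For $x\in F$, its intersection with $e$ is a single $G_{x,0+}$-orbit.*
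2. *Let $x\in F$ and $\mathcal O=\mathcal O(F,e)$. Let $\rho(\mathcal O)$ be the $k$-rank of $Z_G(X)$ for $X\in\mathcal O$. The following are equivalent, and we call $(F,e)$ **distinguished** if they hold:*
   - *(i) every $\mathfrak f$-split torus of $\mathsf G_x$ fixing $e$ acts trivially on $V_{x,r}$;*
   - *(ii) $\dim F=\rho(\mathcal O)$;*
   - *(iii) $\dim F$ is maximal among degenerate pairs with orbit $\mathcal O$.*
3. *The map $(F,e)\mapsto\mathcal O(F,e)$ induces a bijection from distinguished pairs modulo $\sim$ to nilpotent orbits.*

For large $p$, condition (iii) is DeBacker's notion [N, Proposition 3.5]. Condition (i) is intrinsic to the residue field. So Theorem A settles both questions of [N, §6], for all groups satisfying (∗).

For split simply connected simple groups, the condition on $p$ is best possible.

**Theorem B.** *Let $G$ be split, simple and simply connected, and suppose $p$ is not very good. There is a finite extension $k/\mathbb Q_p$ such that, for every $r$, there are more nilpotent orbits than $G(k)$-conjugacy classes of pairs.*

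**Theorem C.** *Nevins's explicit correspondences hold, for all $r$, for $\mathrm{SL}_n$ whenever $p\nmid n$ and for $\mathrm{Sp}_{2n}$ whenever $p\neq2$. For every symplectic, special orthogonal or unitary group with $p\ne2$, formula (7.1) gives the distinguished pair of each nilpotent orbit.*

In §8 we extend the Waldspurger–DeBacker homogeneity theorem to (∗), and deduce the Hales–Moy–Prasad conjecture for these classical groups at every odd prime.

**Theorem D.** *Let $G$ be symplectic, special orthogonal or unitary, with $p\ne2$. Let $\pi$ be an irreducible smooth complex representation of depth $d$. The local character expansion of $\pi$, taken through the Cayley transform, holds on $\mathfrak g_{d+}=\bigcup_x\mathfrak g_{x,d+}$.*

We use associated cocharacters in place of $\mathfrak{sl}_2$-triples, as do Premet [P] and McNinch [M1, M2]. The slice argument of §5 and the descent argument of §8 follow Waldspurger and DeBacker (see [D1, D2, T1]). The main new steps are Lemma 3.2 and Propositions 4.1 and 4.2.

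## 2. Preliminaries

For a cocharacter $\lambda$, let $P_\lambda=L_\lambda U_\lambda$ be its parabolic subgroup, with $L_\lambda$ its centralizer. In a representation $W$, write $W(\lambda;i)$, or just $W(i)$, for the weight spaces. A dot denotes the adjoint action. Fix a rational inner product on $X_*\otimes\mathbb R$ invariant under the Weyl and Galois groups.

### Nilpotent elements

Let $H$ be a reductive group with the root datum of $G$, over an algebraically closed field of characteristic $0$ or $p$, and let $\mathfrak h=\operatorname{Lie}H$. A cocharacter $\lambda$ is *associated* to a nilpotent $e$ if $e\in\mathfrak h(2)$ and $\lambda$ lies in the derived group of a Levi subgroup in whose Lie algebra $e$ is distinguished in the sense of Bala–Carter. Call $\lambda$ *Dynkin* if it is associated to some nilpotent element. We use the following known facts, valid under (∗).

**(N1)** ([J, §5], [P], [M1, §3].) Each nilpotent $e$ has an associated $\lambda$, and $P(e):=P_\lambda$ depends only on $e$. We have $Z_H(e)\subset P(e)$, and $C=Z_{L_\lambda}(e)$ is a possibly disconnected reductive Levi factor of $Z_H(e)$. The orbit $P_\lambda\cdot e=L_\lambda\cdot e+\mathfrak h(\ge3)$ is open in $\mathfrak h(\ge2)$.

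Any conjugate of $e$ in $\mathfrak h(\ge 2)$ has a $P_\lambda$-orbit of dimension at least $\dim P_\lambda-\dim Z_H(e)$. Hence
$$(H\cdot e)\cap\mathfrak h(\ge2)=P_\lambda\cdot e.\tag{2.1}$$

**(N2)** ([P, §2].) The set of Dynkin cocharacters in $X_*$ is the same in characteristics $0$ and $p$.

**(N3)** ([H].) The scheme $Z_H(e)$ is smooth.

By (N1) and (N3), $\operatorname{ad}e:\mathfrak h(i)\to\mathfrak h(i+2)$ is injective for $i\le-1$ and surjective for $i\ge-1$. (For $i=-1$, use $\dim\mathfrak h(-1)=\dim \mathfrak h(1)$.) So $[e,\mathfrak h]$ has codimension $\dim\mathfrak h(0)+\dim\mathfrak h(1)$. Since $L_\lambda$ has only one open orbit on $\mathfrak h(2)$, a Dynkin $\lambda$ is associated to $e'\in\mathfrak h(2)$ if and only if $[e',\mathfrak h(0)]=\mathfrak h(2)$.

**(N4)** ([M1, Theorem 21] and the Kirwan–Ness criterion, see [P, §2].) For $0\ne e\in\mathfrak h(\lambda;2)$ and a maximal torus $T$ containing $\lambda$, the following are equivalent:

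- $\lambda$ is associated to $e$.
- $|\lambda|\le|\mu|$ for every real cocharacter $\mu$ with $e\in\mathfrak h(\mu;\ge2)$.
- $f(e)\ne0$ for some homogeneous polynomial $f$ of positive degree on $\mathfrak h(2)$ that is invariant under the derived group of $L_\lambda$ and under all cocharacters of $T$ orthogonal to $\lambda$.

**(N5)** The order of $\pi_0(C)$ is prime to $p$. Indeed, for adjoint groups only bad primes divide it [P, MS], and the centre contributes a quotient of $\pi_0(Z(H))$, whose order is prime to $p$ by (∗).

**(N6)** ([M1].) A nilpotent $X\in\mathfrak g$ has an associated cocharacter defined over $k$. Any two such are conjugate under $Z_G(X)(k)$.

**Lemma 2.1.** *Let $\lambda\in X_*(T)$ and $\mu\in X_*(T)\otimes\mathbb R$. Suppose $e\in\mathfrak h(\lambda;2)$ has only nonnegative $\mu$-weights, and let $e^0$ be its part of $\mu$-weight zero.*

*(a) If $\lambda$ is associated to $e$, then $(\mu,\lambda)\ge0$.*

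*(b) If $(\mu,\lambda)=0$, then $\lambda$ is associated to $e$ if and only if it is associated to $e^0$.*

*Proof.* We may assume $\lambda\neq0$. Let $f$ be an invariant of degree $n$ as in (N4). For each monomial of $f$ in root coordinates, the sum of the roots involved vanishes on $\lambda^\perp$ and equals $2n$ on $\lambda$. Its value on $\mu$ is therefore $2n(\mu,\lambda)/|\lambda|^2$. If the monomial is nonzero at $e$, this value is nonnegative, which gives (a). If $(\mu,\lambda)=0$, such a monomial involves only coordinates of $\mu$-weight zero. So $f(e)=f(e^0)$, which gives (b). ∎

**Lemma 2.2.** *Let $W$ be a representation of a connected reductive $\mathfrak f$-group $\mathsf K$, let $\mu$ be an $\mathfrak f$-cocharacter, and let $v\in W(\mu;m)$. If $\operatorname{Lie}(U_\mu)v=W(\mu;>m)$, then $U_\mu(\mathfrak f)v=v+W(\mu;>m)$.*

*Proof.* The geometric orbit is open in this affine space by hypothesis. It is closed because $U_\mu$ is unipotent. The stabilizer is connected because $\mu$ contracts it to $1$. Apply Lang's theorem. ∎

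### Buildings

We use the following standard facts about tame groups [MP, A, KP].

**(B1)** Let $S$ be a maximal split torus and let $x$ lie in its apartment $\mathcal A(S)$. The filtration at $x$ is compatible with the $S$-weight decomposition $\mathfrak g=\bigoplus\mathfrak g_a$, and
$$\mathfrak g_a\cap\mathfrak g_{x+\mu,s}=\mathfrak g_a\cap\mathfrak g_{x,s-\langle a,\mu\rangle}.$$
For a split torus $S_0$, the building $\mathcal B(Z_G(S_0))$ is the union of the $\mathcal A(S)$ with $S\supset S_0$.

**(B2)** The group $\mathsf G_x$ acts algebraically on each $V_{x,s}$. Its Lie algebra is $V_{x,0}$, acting by the bracket. The torus $S$ reduces to a maximal split torus of $\mathsf G_x$, and we identify their subtori and cocharacters. Two apartments containing $x$ and $y$ are conjugate by an element of $G_{x,0}$ fixing $y$. For $s>0$ and $Y\in\mathfrak g_{x,s}$, there is $g\in G_{x,s}$ with
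$$g\cdot Z\equiv Z+[Y,Z]\pmod{\mathfrak g_{x,(s+t)+}}\qquad(t\in\mathbb R,\ Z\in\mathfrak g_{x,t}).\tag{2.2}$$

**(B3)** Let $E/k$ be a finite tame Galois extension with group $\Gamma$. Then $\mathcal B(G,E)$ is a complete CAT(0) space on which $\Gamma$ acts by isometries. We have $\mathcal B(G,E)^\Gamma=\mathcal B$ and $\mathfrak g(E)_{x,s}^\Gamma=\mathfrak g_{x,s}$. For a finite subgroup $\Delta\subset G(E)$ of order prime to $p$, we have $\mathcal B(G,E)^\Delta=\mathcal B(Z_G(\Delta)^\circ,E)$ [PY].

Put $\operatorname{gr}_x\mathfrak g=\bigoplus_sV_{x,s}$. It is free of rank $\dim G$ over the graded field $\operatorname{gr}k=\mathfrak f[\varpi^{\pm1}]$. By tameness, $\Gamma$ acts faithfully on $\operatorname{gr}E$ with invariants $\operatorname{gr}k$. Artin's shortest-relation argument shows that a homogeneous basis of $\operatorname{gr}_x\mathfrak g$ remains independent over $\operatorname{gr}E$. Hence
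$$\operatorname{gr}_x\mathfrak g(E)=\operatorname{gr}_x\mathfrak g\otimes_{\operatorname{gr}k}\operatorname{gr}E.\tag{2.3}$$

## 3. Adapted triples

From now on (∗) holds, except in §6. The letter $E$ denotes a finite tame Galois extension splitting $G$, with group $\Gamma$.

Let $T$ be an $E$-split maximal torus with $x\in\mathcal A(T)$. Choose Chevalley root vectors $b_\alpha$, with corresponding origin $o\in\mathcal A(T)$, and a uniformizer $\varpi_E$. Setting $\varpi_E=1$ identifies
$$\mathfrak h:=\operatorname{gr}_x\mathfrak g(E)/(\varpi_E-1)$$
with the Lie algebra of the split $\mathfrak f_E$-group $H$ having the root datum of $G$ (compare [D1, §4]). Let $\mathsf T\subset H$ be the reduction of $T$.

The algebra $\mathfrak h$ is graded by $\mathbb R/\nu(E^\times)$. Its piece $\mathfrak h_s$ is a copy of the Moy–Prasad quotient of depth $s$ over $E$, and $b_\alpha$ has degree $\alpha(x-o)$. Every element of $G(E)_{x,0}$ acts on $\mathfrak h$ through an element of $H(\mathfrak f_E)$, as one checks on the bounded part of $T(E)$ and on affine root groups. The root subgroups of $H(\mathfrak f_E)$ with $b_\alpha\in\mathfrak h_0$ all arise in this way.

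**Definition.** Let $\lambda$ be a $k$-cocharacter, $x\in\mathcal B(L_\lambda)$, and $X\in\mathfrak g(2)\cap\mathfrak g_{x,r}$, with image $e\in V_{x,r}$. The triple $(x,X,\lambda)$ is *$r$-adapted*, or just *adapted*, if $\lambda$ is Dynkin and
$$[e,V_{x,s}(0)]=V_{x,s+r}(2)\quad\text{for all }s\in\mathbb R.\tag{3.1}$$
This depends on $X$ only through $e$, so we also call $(x,e,\lambda)$ adapted. Let $\mathcal B_r(X,\lambda)$ be the set of $x$ for which $(x,X,\lambda)$ is $r$-adapted.

This set replaces DeBacker's $\mathcal B(Y,H,X)$, which is too large for small $p$ [N, Example 6.1].

**Lemma 3.1.** *Choose $T$ as above containing $\lambda$. Then $(x,X,\lambda)$ is adapted if and only if $\lambda$ is associated to $e\in\mathfrak h$. In that case $\lambda$ is associated to $X$, and*
$$\operatorname{ad}e:V_{x,s}(i)\to V_{x,s+r}(i+2)$$
*is injective for $i\le-1$ and surjective for $i\ge-1$. Adaptedness over $k$ and over $E$ are equivalent.*

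*Proof.* By (2.3), condition (3.1) over either field is equivalent to $[e,\mathfrak h(0)]=\mathfrak h(2)$. The statements about $e$ now follow from (N2), (N3) and (2.3). By completeness, (3.1) implies $[X,\mathfrak g(0)]=\mathfrak g(2)$. So $\lambda$ is associated to $X$. ∎

One consequence will be used repeatedly. Suppose $x\in\mathcal A(S)$, $\lambda\in X_*(S)$, and a subtorus $S_0\subset S$ fixes $X$. Take $T\supset S$. Translating $x$ by $X_*(S_0)\otimes\mathbb R$ does not change the image of $X$ in $\mathfrak h$. Hence
$$x\in\mathcal B_r(X,\lambda)\ \Longrightarrow\ x+X_*(S_0)\otimes\mathbb R\subset\mathcal B_r(X,\lambda).\tag{3.2}$$

**Lemma 3.2.** *The set $\mathcal B_r(X,\lambda)$ is closed and convex. Suppose it contains points $x$ and $x+\mu$ of an apartment of $L_\lambda$. Then the image $e$ of $X$ in $V_{x,r}$ has only nonnegative $\mu$-weights, and $(x,e^0,\lambda)$ is adapted, where $e^0$ is the part of $\mu$-weight zero.*

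*Proof.* We may work over $E$. Let $x\in\mathcal B_r(X,\lambda)$, and let $y\in\mathcal B(L_\lambda)$ satisfy $X\in\mathfrak g_{y,r}$. Choose $T$ containing $\lambda$ whose apartment contains $x$ and $y=x+\mu$, and write $X=\sum c_\alpha b_\alpha$.

For $z\in[x,y]$, the image $e_z\in\mathfrak h$ of $X$ retains the leading coefficients of exactly those terms with $\alpha(z-o)+\nu(c_\alpha)=r$. These affine functions are at least $r$ on the whole segment. So $e_x$ has nonnegative $\mu$-weights and $e_y$ has nonpositive $\mu$-weights. For $z$ in the open segment, $e_z$ is the weight-zero part of both.

If $y\in\mathcal B_r(X,\lambda)$, then Lemma 2.1(a), applied at both ends, gives $(\mu,\lambda)=0$. Conversely, if $(\mu,\lambda)=0$, then Lemma 2.1(b) shows that $\lambda$ is associated to $e_z$, and then to $e_y$. This also proves the last assertion of the lemma.

Since $\lambda$ is central in $L_\lambda$, there is an affine function $\beta$ on $\mathcal B(L_\lambda)$ with $\beta(z+\mu)-\beta(z)=(\mu,\lambda)$ in every apartment. We have shown that
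$$\mathcal B_r(X,\lambda)=\{y\in\mathcal B(L_\lambda):X\in\mathfrak g_{y,r},\ \beta(y)=\beta(x)\}.$$
This set is closed and convex. ∎

## 4. Existence of adapted triples

**Proposition 4.1.** *Let $\lambda$ be a $k$-cocharacter associated to $X\in\mathfrak g$. Put $L=L_\lambda$, and let $S_0\subset Z_L(X)$ be a $k$-split torus. Then $\mathcal B_r(X,\lambda)$ meets $\mathcal B(Z_L(S_0))$.*

*Proof.* Choose $E$ and $T$ with $\lambda\in X_*(T)$. By (N2), $\lambda$ is associated to the elements of a nonempty open subset of $\mathfrak h(2)$. After an unramified enlargement of $E$, this subset has an $\mathfrak f_E$-point. Lift that point to $X_0\in\mathfrak g(E)(2)\cap\mathfrak g(E)_{o,0}$. By Lemma 3.1, $(o+\frac r2\lambda,X_0,\lambda)$ is $r$-adapted over $E$.

Both $X$ and $X_0$ lie in the open geometric $L$-orbit on $\mathfrak g(2)$. So $\{l\in L:l\cdot X_0=X\}$ is a torsor under the smooth group $C=Z_L(X_0)$. By (N5), its number of geometric components is prime to $p$.

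Let $k^t$ be the maximal tame extension of $k$. Its absolute Galois group is pro-$p$, so it fixes one of these components. That component is a torsor over $k^t$ under the connected reductive group $C^\circ$. The field $k^t$ is $C_1$, being algebraic over $k^{\rm ur}$. Hence $H^1(k^t,C^\circ)=1$ by the theorem of Steinberg and Borel–Springer [BS, 8.6]. After a further tame enlargement of $E$, the elements $X$ and $X_0$ are therefore $L(E)$-conjugate. So the set $\mathcal B_r(X,\lambda)$ formed over $E$ is nonempty.

Choose $m$ prime to $p$ so large that $\Delta=S_0[m]$ satisfies $Z_L(\Delta)^\circ=Z_L(S_0)$. Enlarge $E$ to contain the $m$-th roots of unity. The finite group $\Delta\rtimes\Gamma$ preserves our nonempty set, which is closed and convex by Lemma 3.2. So it fixes a point of that set. By (B3) this point lies in $\mathcal B(Z_L(S_0))$, and by Lemma 3.1 it gives an adapted triple over $k$. ∎

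**Proposition 4.2.** *If $e\in V_{x,r}$ is degenerate, there is an adapted triple $(x,X,\lambda)$ with $X\in e$.*

*Proof.* If $e=0$, take $X=0$ and $\lambda=0$. Otherwise fix a nilpotent $Z\in e$.

*Step 1: a cocharacter over $E$.* By the Iwasawa decomposition, we can choose $T\subset P(Z)$ with $x\in\mathcal A(T)$. Since $Z$ lies in the nilradical of this parabolic, $e$ is nilpotent in $\mathfrak h$.

Let $D\subset\mathsf T$ be the diagonalizable subgroup scheme whose character group is the image of
$$X^*(T)\to\mathbb R/\nu(E^\times),\qquad\chi\mapsto\chi(x-o).$$
It need not be smooth. Its weight spaces are the $\mathfrak h_s$, so it stabilizes the line through $e$. The scheme-theoretic stabilizer of that line is $\lambda_0(\mathbb G_m)Z_H(e)$, for any $\lambda_0$ associated to $e$. By (N1) and (N3), $D\subset P(e)$ as schemes.

The parabolic $P(e)$ is defined over $\mathfrak f_E$. By the Bruhat decomposition, $P(e)=uP'u^{-1}$ with $P'\supset\mathsf T$ and $u\in U_w(\mathfrak f_E)$. Here $U_w$ is a product of root groups that maps isomorphically and $\mathsf T$-equivariantly onto a cell of $H/P'$. Since $D$ fixes $uP'$, it centralizes $u$. Thus $u$ involves only roots with $b_\alpha\in\mathfrak h_0$, and it lifts to $G(E)_{x,0}$. Conjugating $T$ by this lift, we may assume $\mathsf T\subset P(e)$.

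Now $\lambda_0$ is conjugate, under the unipotent radical of $P(e)$, to some $\lambda\in X_*(T)$. So $\lambda$ is Dynkin, and $e$ lies in the open $P_\lambda$-orbit in $\mathfrak h(\lambda;\ge2)$.

*Step 2: descent to $k$.* For small $\epsilon>0$, the point $y=x+\epsilon\lambda$ belongs to the convex $\Gamma$-stable set
$$K=\{z\in\mathcal B(G,E):Z\in\mathfrak g(E)_{z,r+2\epsilon}\}.$$
Given $z\in K$, choose $g\in G(E)_{x,0}$ with $gz=x+\epsilon\mu\in\mathcal A(T)$. Then $g\cdot e$ is $H$-conjugate to $e$ and has only $\mu$-weights at least $2$. By (N4), $|\mu|\ge|\lambda|$. So $y$ is a point of $K$ nearest to $x$. A convex subset of a CAT(0) space has at most one such point. Hence $y$ is $\Gamma$-fixed, and $y\in\mathcal B$.

Choose a maximal $k$-split torus $S$ with $x,y\in\mathcal A(S)$, and an $E$-split maximal torus $T'\supset S$ with $\mathcal A(S)\subset\mathcal A(T')$. Some $g\in G(E)_{x,0}$ fixes $y$ and carries $T$ to $T'$. Then $\lambda'=g\lambda g^{-1}$ equals $(y-x)/\epsilon$, so it lies in $X_*(S)$.

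Form $H$ using $T'$. The element $g\cdot e$ lies in the open $P_{\lambda'}$-orbit in $\mathfrak h(\lambda';\ge2)$. Its conjugate $e$ also lies in $\mathfrak h(\lambda';\ge2)$, because $y\in K$. By (2.1), $e$ lies in the open orbit too. So $\lambda'$ is associated to the weight-two part $e_2$ of $e$. Since $\lambda'$ is defined over $k$, we have $e_2\in V_{x,r}$, and $(x,e_2,\lambda')$ is adapted.

*Step 3: removing higher weights.* By Lemmas 3.1 and 2.2, $e=u\cdot e_2$ for some $u\in G_{x,0}$. Lift $e_2$ to $X'\in\mathfrak g(\lambda';2)\cap\mathfrak g_{x,r}$, and conjugate $(x,X',\lambda')$ by $u$. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Let $(x,X,\lambda)$ be adapted, $e=X+\mathfrak g_{x,r+}$, and $\mathcal O=G(k)\cdot X$. Then $\mathcal O\cap e=G_{x,0+}\cdot X$. Every other nilpotent orbit meeting $e$ has larger dimension and contains $\mathcal O$ in its closure.*

*Proof.* Choose a basis over $\operatorname{gr}k$ of the cokernel of $\operatorname{ad}e$ on $\operatorname{gr}_x\mathfrak g$, homogeneous for both depth and $\lambda$-weight. By Lemma 3.1 it has $\dim\mathfrak g(0)+\dim\mathfrak g(1)$ elements, all of weight at most $0$. Lift them to $\lambda$-eigenvectors, and let $\mathfrak s\subset\mathfrak g(\le0)$ be their span. For every $s$,
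$$\mathfrak g_{x,r+s}=[X,\mathfrak g_{x,s}]+(\mathfrak s\cap\mathfrak g_{x,r+s})+\mathfrak g_{x,(r+s)+}.\tag{5.1}$$
Thus $\mathfrak g=[X,\mathfrak g]+\mathfrak s$. The sum is direct by the dimension count after (N3).

Suppose $Z=X+W+Z'$, with $W\in\mathfrak s\cap\mathfrak g_{x,r+}$, $Z'\in\mathfrak g_{x,r+s}$ and $s>0$. Write $Z'\equiv[X,Y]+W'$ as in (5.1). By (2.2), some $g\in G_{x,s}$ satisfies $g\cdot Z\equiv X+W+W'$ modulo $\mathfrak g_{x,(r+s)+}$. Iterating and passing to the limit gives
$$e=G_{x,0+}\cdot\bigl(X+(\mathfrak s\cap\mathfrak g_{x,r+})\bigr).$$

It remains to consider a nilpotent $Z=X+W$ with $0\ne W=\sum_{i\le0}W_i\in\mathfrak s$. By (N6), $t^2Z\in G(k)\cdot Z$ for all $t\in k^\times$. So $G(k)\cdot Z$ contains the elements
$$t^2\lambda(t)^{-1}\cdot Z=X+\sum_{i\le0}t^{2-i}W_i.$$
They lie in $X+\mathfrak s$, differ from $X$, and tend to $X$ as $t\to0$. Hence $\mathcal O$ lies in the closure of $G(k)\cdot Z$.

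If the two orbits had the same dimension, they would lie in the same geometric orbit. That orbit has tangent space $[X,\mathfrak g]$ at $X$, so $X$ is isolated in its intersection with $X+\mathfrak s$. This is a contradiction. ∎

Propositions 4.2 and 5.1 prove part 1 of Theorem A. They also show that $\mathcal O(F,e)=G(k)\cdot X$ for every adapted triple $(x,X,\lambda)$ with $x\in F$ and $X\in e$.

For $x\in F\cap\mathcal A(S)$, let $S_x$ be the largest subtorus of $S$ acting trivially on $V_{x,r}$. By (B1), the affine span of $F\cap\mathcal A(S)$ is $x+X_*(S_x)\otimes\mathbb R$. In particular, $\dim F=\dim S_x$.

**Lemma 5.2.** *(a) Let $(F,e)$ be degenerate with orbit $\mathcal O$, and let $x\in F$. Every split torus of $\mathsf G_x$ fixing $e$ has dimension at most $\rho(\mathcal O)$. In particular, $\dim F\le\rho(\mathcal O)$.*

*(b) Every nilpotent orbit $\mathcal O$ equals $\mathcal O(F,e)$ for some pair with $\dim F=\rho(\mathcal O)$.*

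*Proof.* (a) Choose $\lambda$ and $S$ with $(x,e,\lambda)$ adapted, $\lambda\in X_*(S)$ and $x\in\mathcal A(S)$. Let $\mathsf Z$ be the reduced identity component of the stabilizer of $e$ in $\mathsf G_x$. It is normalized by $\lambda$, and its Lie algebra has no negative weights by Lemma 3.1. So $\mathsf Z\subset P_\lambda$ [CGP, 2.1.8].

The homomorphism $z\mapsto\lim_{t\to0}\lambda(t)z\lambda(t)^{-1}$ has unipotent kernel. It therefore carries the given torus to a split torus of $\mathsf Z$ of the same dimension that commutes with $\lambda$. Some $g\in Z_{\mathsf G_x}(\lambda)(\mathfrak f)$ conjugates the latter to a subtorus $S_1$ of $S$.

The triple $(x,g\cdot e,\lambda)$ is adapted, and $S_1$ fixes $g\cdot e$. Lift $g\cdot e$ to an $S_1$-fixed element of $\mathfrak g(2)\cap\mathfrak g_{x,r}$. This lift lies in $\mathcal O(F,g\cdot e)=\mathcal O$. So $\dim S_1\le\rho(\mathcal O)$.

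(b) Take $X\in\mathcal O$, an associated $k$-cocharacter $\lambda$, and a maximal split torus $S_0$ of $Z_{L_\lambda}(X)$. Then $\dim S_0=\rho(\mathcal O)$ by (N1). By Proposition 4.1 and (3.2), $\mathcal B_r(X,\lambda)$ contains an affine space $x+X_*(S_0)\otimes\mathbb R$.

For $y$ in this space outside countably many proper affine subspaces, (B1) shows that $S_0$ acts trivially on $V_{y,r}$. The facet of such a $y$ has dimension at least $\rho(\mathcal O)$, and equality holds by (a). ∎

**Lemma 5.3.** *Equivalent degenerate pairs have the same orbit.*

*Proof.* We may assume that $x_i\in F_i\cap\mathcal A(S)$, that the two affine spans agree, and that $e_1\cap e_2\neq\emptyset$. Put $S_0=S_{x_1}=S_{x_2}$ and $M=Z_G(S_0)$, with Lie algebra $\mathfrak m$. Since $x_2-x_1\in X_*(S_0)\otimes\mathbb R$, the two filtrations agree on $\mathfrak m$. Projecting a common element of $e_1$ and $e_2$ to $\mathfrak m$ shows that $e_1\cap\mathfrak m=e_2\cap\mathfrak m$.

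By Proposition 4.2 and (B2), $(x_1,g\cdot e_1,\lambda)$ is adapted for some $g\in\mathsf G_{x_1}(\mathfrak f)$ and $\lambda\in X_*(S)$. The group $\mathsf G_{x_1}(\mathfrak f)$ is generated by the centralizer of $S$ and the root groups. A root group whose root is nontrivial on $S_0$ acts trivially on $V_{x_1,r}$, because all $S_0$-weights of that space vanish. So we may take $g$ in $M_{x_1,0}$, and then $g$ also fixes $x_2$.

Lift $g\cdot e_1$ to $X\in\mathfrak m(2)\cap\mathfrak g_{x_1,r}$. By (3.2), both $x_i$ lie in $\mathcal B_r(X,\lambda)$. Hence $g^{-1}\cdot X\in e_1\cap e_2$ belongs to an adapted triple at each $x_i$, and it represents both orbits. ∎

**Lemma 5.4.** *If degenerate pairs $(F_1,e_1)$ and $(F_2,e_2)$ have the same orbit and satisfy (i) at points $x_i\in F_i$, then they are equivalent.*

*Proof.* By Proposition 4.2 and (N6), we may conjugate one pair so that $X\in e_1\cap e_2$ and $x_1,x_2\in\mathcal B_r(X,\lambda)$ for a single $(X,\lambda)$. Choose $S$ containing $\lambda$ whose apartment contains $x_1$ and $x_2=x_1+\mu$. Choose an integral $\mu'\in X_*(S)$ having the same sign as $\mu$ on every weight of $\mathfrak g$.

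Let $e^0$ be the part of $e_1$ of $\mu'$-weight zero. By Lemma 3.2, $e_1-e^0$ has positive $\mu'$-weights and $(x_1,e^0,\lambda)$ is adapted. Apply Lemma 2.2 to $Z_{\mathsf G_{x_1}}(\lambda)$ acting on $V_{x_1,r}(\lambda;2)$, with the cocharacter $\mu'$. Its hypothesis follows from (3.1) with $s=0$. We find that $e_1$ is $\mathsf G_{x_1}(\mathfrak f)$-conjugate to $e^0$.

Since $\mu'$ fixes $e^0$, condition (i) forces $\mu'$ to act trivially on $V_{x_1,r}$. Thus $\mu\in X_*(S_{x_1})\otimes\mathbb R$, and every weight of $V_{x_1,r}$ is a weight of $V_{x_2,r}$. By symmetry, $S_{x_1}=S_{x_2}$. So the affine spans agree, and $X\in e_1\cap e_2$. ∎

*End of the proof of Theorem A.* Lemma 5.2 gives (ii)⇔(iii).

Assume (ii). By Lemma 5.2(a), $S_x$ is a maximal split torus of the stabilizer of $e$. Every split torus of the stabilizer is conjugate into it, and so acts trivially on $V_{x,r}$. This is (i).

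Assume (i). By Lemma 5.2(b), some pair with the same orbit satisfies (ii), and hence (i). By Lemma 5.4 the two pairs are equivalent, so their facets have the same dimension. This is (ii).

The map in part 3 is well defined by Lemma 5.3, surjective by Lemma 5.2(b), and injective by Lemma 5.4. ∎

## 6. Proof of Theorem B

Every $r$-facet is conjugate to one meeting the closed fundamental alcove. On that alcove each root takes values in an interval of length at most $1$. So at most two hyperplanes $\alpha+n=r$ meet it for each root $\alpha$. Hence there are at most $5^{|\Phi|}|\mathfrak f|^{\dim G}$ conjugacy classes of pairs, for any $r$.

There is a distinguished nilpotent $X$ over $\overline{\mathbb Q}_p$ whose finite reductive centralizer $C$ has order divisible by $p$. If $p$ divides $|Z(G)|$, take $X$ regular. In the remaining cases take $X$ of type $G_2(a_1)$, $F_4(a_3)$, $E_6(a_3)$, $E_7(a_5)$ or $E_8(a_7)$. The component groups in the adjoint group are then $S_3,S_4,S_2,S_3,S_5$ respectively [CM, §8.4].

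Choose a finite extension $k_0/\mathbb Q_p$ over which $X$ and $C$ are defined and $C$ is constant. Let $k/k_0$ be totally ramified of degree $n$. By Kneser's theorem, $H^1(k,G)=1$. So the rational orbits in the geometric orbit of $X$ correspond to $H^1(k,Z_G(X))$. This set surjects onto
$$H^1(k,C)=\operatorname{Hom}(\operatorname{Gal}_k,C)/\text{conjugacy}.$$
Since $C$ contains $\mathbb Z/p$, class field theory shows that the last set has at least $|k^\times/k^{\times p}|/|C|\ge p^n/|C|$ elements. The residue field does not depend on $n$, so for large $n$ this exceeds the number of classes of pairs. ∎

## 7. Proof of Theorem C

Let $G$ be one of the groups in Theorem C, with natural module $W$. Points $x\in\mathcal B$ are additive norms $\omega$ on $W$. These are taken up to a constant for $\mathrm{SL}_n$, and are self-dual in the other cases. Moreover [L],
$$\mathfrak g_{x,s}=\{Y\in\mathfrak g:\omega(Yw)\ge\omega(w)+s\text{ for all }w\}.$$
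A point lies in the building of the centralizer of a split torus exactly when the eigenspaces of that torus split $\omega$.

**Lemma 7.1.** *Let $X\in\mathfrak g$ be nilpotent and let $\lambda$ be a $k$-cocharacter of $G$. Suppose $\omega$ is split by a basis consisting of Jordan strings $w,Xw,\dots,X^{j-1}w$. Suppose that on each string $\lambda$ has weights $1-j,3-j,\dots,j-1$, and $\omega(X^aw)=\omega(w)+ar$. Then $(x,X,\lambda)$ is adapted.*

*Proof.* The cocharacter $\lambda$ is Dynkin by the usual recipe for classical groups [CM, Chapter 5] and (N2). The reduction $e$ has the same Jordan strings on $\operatorname{gr}W$ as $X$ has on $W$. By (N3) for general linear groups, which holds for every $p$, the map $\operatorname{ad}e$ takes weight $0$ onto weight $2$ in $\operatorname{gr}\operatorname{End}(W)$.

Finally, $\mathfrak g$ is a direct summand of $\operatorname{End}(W)$, compatibly with the filtration, with $\lambda$, and with $\operatorname{ad}X$. The projection is $Y\mapsto Y-\operatorname{tr}(Y)/n$ for $\mathrm{SL}_n$, and $Y\mapsto(Y-Y^*)/2$ otherwise. This gives (3.1). ∎

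**Groups preserving a form.** Let $\lambda$ be associated to $X$, and put $M_j=\{w\in W(1-j):X^jw=0\}$. As usual [J, §3],
$$W=\bigoplus_j\bigoplus_{0\le a<j}X^aM_j,$$
with the summands for distinct $j$ orthogonal. Each form $(v,w)_j=\langle v,X^{j-1}w\rangle$ on $M_j$ is nondegenerate. Up to components, $Z_{L_\lambda}(X)$ is the product of the isometry groups of the $M_j$. So $\rho(\mathcal O)$ is the sum of their Witt indices.

In each $M_j$, choose hyperbolic pairs $v_i,v_i'$ with $(v_i,v_i')_j=1$, and an orthogonal basis $(u_l)$ of the anisotropic complement. For real parameters $t_{ij}$, put
$$\omega_j(v_i)=t_{ij},\qquad\omega_j(v_i')=-t_{ij},\qquad\omega_j(u_l)=\tfrac12\nu\bigl((u_l,u_l)_j\bigr).$$
Let $\omega$ be the norm split by the resulting Jordan basis of $W$, with
$$\omega(X^aw)=\omega_j(w)+r\Bigl(a-\frac{j-1}2\Bigr).\tag{7.1}$$
It is self-dual because $\langle X^aw,X^{j-1-a}w'\rangle=\pm(w,w')_j$ and all other pairings vanish. By Lemma 7.1, it defines a point $x\in\mathcal B_r(X,\lambda)$.

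Varying the $t_{ij}$ translates $x$ by the real cocharacters of a maximal split torus of $Z_{L_\lambda}(X)$. Take $(t_{ij})$ outside the countably many hyperplanes excluded in the proof of Lemma 5.2(b), and let $F$ be the facet of $x$. Then $(F,X+\mathfrak g_{x,r+})$ is distinguished, with orbit $G(k)\cdot X$.

**Nevins's representatives.** Each matrix $X$ in [N, Theorems 4.2 and 5.6] has at most one nonzero entry in each row and column. Her affine subspace consists of the points of the standard apartment at which all these entries have depth exactly $r$. Her assertion is that any maximal $r$-facet in this subspace, together with the image of $X$, is a distinguished pair with orbit $G(k)\cdot X$.

After rescaling the standard basis, Lemma 7.1 applies at every point of the subspace, with $\lambda$ diagonal. So the pair has the asserted orbit.

Let $\ell$ be the number of Jordan blocks of $X$. Counting the independent roots that define the subspace, as in [N], shows that its dimension is $\ell-1$ for $\mathrm{SL}_n$. For $\mathrm{Sp}_{2n}$ it is $\frac12(\ell-\sum_j a_j)$, where $a_j$ is the dimension of the anisotropic kernel of $M_j$. The first number is the rank of the reductive centralizer $S(\prod_j\mathrm{GL}(M_j))$. The second is the sum of the Witt indices of the $M_j$. In both cases the dimension is $\rho(\mathcal O)$, so the pair is distinguished by Theorem A. ∎

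## 8. Homogeneity and the character expansion

We identify a compact open set with its characteristic function. Following [D2], put $\mathcal D_{r+}=\sum_xC_c(\mathfrak g/\mathfrak g_{x,r+})$. Let $\widetilde J_{r+}$ be the space of invariant distributions $J$ on $\mathfrak g$ with the following property: $J(Z+\mathfrak g_{x,r+})=0$ whenever $s\le r$, $Z\in\mathfrak g_{x,s}$, and $Z+\mathfrak g_{x,s+}$ contains no nilpotent element.

The nilpotent orbital integrals $I_{\mathcal O}$ converge if $\operatorname{char}k=0$ [R], or if $\mathfrak g$ has a nondegenerate invariant bilinear form [M1]. They then lie in $\widetilde J_{r+}$.

**Theorem 8.1.** *Assume (∗), and that nilpotent orbital integrals converge. Their restrictions to $\mathcal D_{r+}$ form a basis of $\widetilde J_{r+}|_{\mathcal D_{r+}}$.*

*Proof.* By Theorem A there are finitely many nilpotent orbits. For each $\mathcal O$, choose a coset $e_{\mathcal O}$ of depth $r$ with orbit $\mathcal O$. By part 1 of Theorem A, the matrix $I_{\mathcal O'}(e_{\mathcal O})$ is triangular with positive diagonal. So it suffices to show that any $J\in\widetilde J_{r+}$ vanishing on all the $e_{\mathcal O}$ vanishes on $\mathcal D_{r+}$.

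*Step 1: $J$ vanishes on all cosets of depth $r$.* For nondegenerate cosets this holds by definition. For degenerate cosets with orbit $\mathcal O$, we use descending induction on $\dim\mathcal O$.

Fix $X\in\mathcal O$ and an associated $k$-cocharacter $\lambda$. For $x\in\mathcal B_r(X,\lambda)$, put $\tau(x)=J(X+\mathfrak g_{x,r+})$. Every coset with orbit $\mathcal O$ is conjugate to one of these, by Proposition 4.2 and (N6). In particular, $\tau$ vanishes somewhere.

Let $z\in\mathcal B_r(X,\lambda)$ be sufficiently close to $x$. Then $\mathfrak g_{x,r+}\subset\mathfrak g_{z,r+}\subset\mathfrak g_{x,r}$ and $G_{z,0+}\subset G_{x,0}$. Decompose $X+\mathfrak g_{z,r+}$ into cosets of $\mathfrak g_{x,r+}$, and apply Proposition 5.1 at $z$.

- A coset that misses $\mathcal O$ is nondegenerate or has an orbit of larger dimension, so $J$ vanishes on it.
- A coset that meets $\mathcal O$ contains a $G_{z,0+}$-conjugate of $X$, so it is conjugate to $X+\mathfrak g_{x,r+}$.

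Hence $\tau(z)$ is a positive integer multiple of $\tau(x)$. The zero set of $\tau$ is therefore open and closed. Since $\mathcal B_r(X,\lambda)$ is convex, $\tau=0$.

*Step 2: reduction to a discrete set of depths.* For $s\le r$, let $Q(s)$ be the statement that $J$ vanishes on $C(\mathfrak g_{x,s}/\mathfrak g_{x,r+})$ for all $x$. We must prove every $Q(s)$. By invariance we may restrict $x$ to one apartment $\mathcal A$.

Partition $\mathcal A\times(-\infty,r]$ according to the four lattices $\mathfrak g_{x,s}$, $\mathfrak g_{x,s+}$, $\mathfrak g_{x,r}$, $\mathfrak g_{x,r+}$. The parts are polyhedral. The partition is locally finite and is invariant under a cocompact lattice of translations of $\mathcal A$.

In the closure of each part $\sigma$, choose a point $(z_\sigma,s_\sigma)$ with $s_\sigma$ maximal. The set $\Sigma$ of values $s_\sigma$ meets each bounded interval in a finite set. For $(x,s)\in\sigma$ we have
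$$s\le s_\sigma,\qquad\mathfrak g_{x,s}\subset\mathfrak g_{z_\sigma,s_\sigma},\qquad\mathfrak g_{z_\sigma,r+}\subset\mathfrak g_{x,r+}.$$
So $Q(s)$ follows from the statements $Q(s')$ with $s'\in\Sigma$ and $s'\ge s$.

*Step 3: descending induction on $\Sigma$.* Step 1 proves $Q(r)$. Let $s\in\Sigma$ with $s<r$. By induction and Step 2, $Q(s')$ holds for all real $s'\in(s,r]$.

Let $Z\in\mathfrak g_{x,s}$. We may assume that $Z+\mathfrak g_{x,s+}$ is degenerate. Choose an $s$-adapted triple $(x,X,\lambda)$ with $X$ in this coset, and put $y=x+\epsilon\lambda$ for small $\epsilon>0$. Then
$$Z\in\mathfrak g_{y,s+2\epsilon},\qquad\mathfrak g_{y,r+}=\mathfrak g_{x,r+}+\bigl(\mathfrak g(\ge1)\cap\mathfrak g_{x,r}\bigr).$$
By Lemma 3.1, the image of $[\mathfrak g_{x,r-s},X]$ in $V_{x,r}$ contains $V_{x,r}(\ge1)$. By (2.2), all cosets of $\mathfrak g_{x,r+}$ in $Z+\mathfrak g_{y,r+}$ are therefore conjugate. So $J(Z+\mathfrak g_{x,r+})$ is a multiple of $J(Z+\mathfrak g_{y,r+})$, which vanishes by $Q(s+2\epsilon)$. ∎

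**Proof of Theorem D.** This deduction follows [D2, §3]. Let $\psi$ be a character of $k$ that is trivial on the maximal ideal but not on the ring of integers. Define the Fourier transform on $\mathfrak g$ using $\psi(\operatorname{tr}YZ)$, and put $\varphi(Y)=(1+Y/2)(1-Y/2)^{-1}$. Since $p$ is odd, the description of the filtrations by norms [L] gives the following for $t>0$.

- The annihilator of $\mathfrak g_{x,t}$ is $\mathfrak g_{x,(-t)+}$.
- The map $\varphi$ is equivariant and takes $\mathfrak g_{x,t}$ homeomorphically onto $G_{x,t}$, preserving suitably normalized Haar measures.
- $\varphi(Y)\varphi(Y')\in\varphi(Y+Y'+\mathfrak g_{x,t+})$ for $Y\in\mathfrak g_{x,0+}$ and $Y'\in\mathfrak g_{x,t}$.

Let $\theta$ be the pullback under $\varphi$ of the character of $\pi$ to the open and closed set $\mathfrak g_{0+}$, extended by zero. Define an invariant distribution $J$ by $J(\hat f)=\theta(f)$. Fix $t>d$ and put $r=-t$. We claim that $J\in\widetilde J_{r+}$.

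Let $s\le r$ and $Z\in\mathfrak g_{x,s}$. The coset $Z+\mathfrak g_{x,r+}$ is the Fourier transform of a multiple of
$$f(Y)=\psi(-\operatorname{tr}ZY)\,1_{\mathfrak g_{x,t}}(Y).$$
Under right translation by $G_{x,-s}$, the function $f\circ\varphi^{-1}$ transforms by the character $\varphi(Y')\mapsto\psi(-\operatorname{tr}ZY')$. If $\theta(f)\ne0$, then $\pi$ contains the inverse of this character. If $Z+\mathfrak g_{x,s+}$ were nondegenerate, that would be an unrefined minimal $K$-type of depth $-s>d$, contrary to [MP, Theorem 5.2]. This proves the claim.

By Theorem 8.1, $J=\sum c_{\mathcal O}I_{\mathcal O}$ on $\mathcal D_{(-t)+}$. These spaces are nested, and the $I_{\mathcal O}$ are independent on each of them. So the $c_{\mathcal O}$ do not depend on $t$.

Any $f\in C_c^\infty(\mathfrak g_{d+})$ is a finite sum of functions supported in lattices $\mathfrak g_{x,t}$, for some $t>d$. Then $\hat f\in\mathcal D_{(-t)+}$, and
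$$\theta(f)=\sum_{\mathcal O}c_{\mathcal O}\,I_{\mathcal O}(\hat f).\qquad∎$$
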